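\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[The Brian\c{c}on-Skoda theorem via a telescoping relation]
{The Brian\c{c}on-Skoda theorem via a telescoping relation in the Rees algebra}
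\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-Villalobos and Schwede showed that the closure operation defined by weakly functorial big Cohen-Macaulay algebras satisfies the Brian\c{c}on-Skoda theorem. We give a short proof that uses only dimension theory and regular sequences. The containment is read off from one telescoping relation among parameters of a Rees algebra. No cohomology, blowup or normalization is needed, and the ring does not have to be excellent.
\end{abstract}
\maketitle

\section{Introduction}

Let $J=(f_1,\dots,f_n)$ be an ideal of a regular ring. According to the Brian\c{c}on-Skoda theorem,
\[
    \overline{J^{n+\lambda-1}}\subseteq J^{\lambda}
\]
for every $\lambda\geq 1$, where the bar denotes integral closure. The first proof, for convergent power series, was analytic \cite{SB74}. Algebraic proofs and extensions were found by Lipman-Sathaye \cite{LS81} and Lipman-Teissier \cite{LT81}.

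In a singular ring the containment can fail, but it is restored when $J^\lambda$ is replaced by a suitable closure. Hochster and Huneke proved this for tight closure \cite{HH90} and for plus closure \cite[Theorem 7.1]{HH95} in characteristic $p>0$, and Heitmann did so for extended plus closure in mixed characteristic \cite{Hei01}. Rodr\'iguez-Villalobos and Schwede \cite{RS24} then gave a statement that is independent of the characteristic: one may use the closure $I\mapsto IB_R\cap R$ whenever the big Cohen-Macaulay algebra $B_R$ belongs to a weakly functorial family.

We know of two proofs of their theorem, and both are cohomological. The one in \cite{RS24} follows a \v{C}ech class of Lipman-Teissier through the normalized blowup and a Sancho de Salas sequence. It then uses a decomposition of $J^\lambda$ due to Hochster to pass beyond $\lambda=1$. The second combines a derived Brian\c{c}on-Skoda theorem of Ma, McDonald, R.G.\ and Schwede \cite{MMRS25} with Schwede's recent factorization of $R\to B_R$ through $\mathbf{R}\Gamma(Y,\mathcal{O}_Y)$, for $Y$ a blowup \cite{Sch26}. The former has a short proof using a Buchsbaum-Eisenbud complex on $Y$. The latter again rests on a Sancho de Salas argument, followed by Cousin complexes or the perverse $t$-structure (or derived completion, if $B_R$ is complete).

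In this note we prove the theorem by a direct computation with a regular sequence. Excellence, which is assumed in \cite{RS24}, plays no role.

\begin{mainthm}[Theorem \ref{thm.General}, cf.\ {\cite[Theorem 4.1]{RS24}}]
Let $(R,\fm)$ be a Noetherian local domain. Let $S\mapsto B_S$ assign a balanced big Cohen-Macaulay algebra to each local domain $S$ that dominates $R$ and is essentially of finite type over it, weakly functorially for surjections of $R$-algebras. Then for all $n,\lambda\geq 1$ and every ideal $J\subseteq R$ with $n$ generators,
\[
    \overline{J^{n+\lambda-1}}\subseteq J^{\lambda}B_R\cap R.
\]
\end{mainthm}

Behind this is a containment for parameter ideals that involves no functoriality.

\begin{theoremA}[Theorem \ref{thm.Parameter}]
Let $f_1,\dots,f_n$ be part of a system of parameters of a Noetherian local domain $(R,\fm)$, let $J=(f_1,\dots,f_n)$, and let $h\in\overline{J^{n+\lambda-1}}$. Put $S=R[Jt,ht,\dots,ht^{n+\lambda-1}]$ and $\fn=\fm\oplus S_{>0}$. Then every balanced big Cohen-Macaulay $S_\fn$-algebra $B$ satisfies
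\[
    h\in(f_1t,\ f_1-f_2t,\ \dots,\ f_{n-1}-f_nt,\ f_n)^{\lambda}B.
\]
\end{theoremA}

Setting $t=0$ turns the right side into $J^\lambda$, and weak functoriality is what allows us to make this substitution. With Bhatt's theorem \cite{Bha20} we also recover the application given in \cite{RS24}.

\begin{introcor}[Corollary \ref{cor.Mixed}]
If $R$ is an excellent local domain of mixed characteristic $(0,p)$ and $J$ has $n$ generators, then $\overline{J^{n+\lambda-1}}\subseteq J^\lambda\widehat{R^+}\cap R$ for all $\lambda\geq1$. Here $\widehat{R^+}$ is the $p$-adically completed absolute integral closure.
\end{introcor}

\subsection{The idea of the proof}

Put $g_i=f_i-f_{i+1}t$ for $0\leq i\leq n$, where $f_0=f_{n+1}=0$. These elements are parameters of $S_\fn$ (Lemma \ref{lem.Parameters}), so they form a regular sequence on $B$. The sum $\sum g_it^i$ telescopes to zero, and hence
\begin{equation}\label{eq.Intro}
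    g_0\cdot h+g_1\cdot ht+\dots+g_n\cdot ht^n=0.
\end{equation}
The coefficients of a relation on a regular sequence lie in the ideal that the sequence generates. This already proves Theorem A for $\lambda=1$. For larger $\lambda$ we may also multiply \eqref{eq.Intro} by $t,\dots,t^{\lambda-1}$, and a short induction shows that these $\lambda$ relations force $h$ into the $\lambda$th power (Lemma \ref{lem.Recurrence}). An arbitrary ideal is handled by replacing its generators with indeterminates (Theorem \ref{thm.General}).

Each ingredient has a precedent. The elements $g_i$ are classical in the study of Cohen-Macaulay Rees algebras, see for instance the introduction of \cite{Shi87}. For $J=(x,y)$ and $h=z^2$ on the cubic $x^3+y^3+z^3=0$, equation \eqref{eq.Intro} is the familiar relation showing that the Segre product of the cubic with a projective line is not Cohen-Macaulay \cite{Hoc06}. Lemma \ref{lem.Recurrence} is an elementary substitute for the exactness of the Buchsbaum-Rim complex \cite{BR64} of a band matrix, and a matrix of the same shape appears in \cite[Section 2]{MMRS25}. Applying weak functoriality to the projection from a Rees algebra is the strategy of \cite{RS24}, where it is credited to Ma \cite{Ma18}. The passage to indeterminates is a variant of a reduction from \cite[Theorem 7.1]{HH95} that is also used in \cite{RS24}. What we add is the observation that \eqref{eq.Intro} and its shifts replace both the cohomology and the reduction to $\lambda=1$.

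\section{Definitions and standard facts}

Rings are commutative with identity, and are Noetherian only when we say so. For an $R$-algebra $B$, we write $IB\cap R$ for the preimage of $IB$ in $R$.

\begin{definition}[BCM algebras]
An algebra $B$ over a Noetherian local ring $R$ is \emph{balanced big Cohen-Macaulay}, or \emph{BCM}, if each system of parameters of $R$ maps to a regular sequence in $B$.
\end{definition}

\begin{definition}[Weak functoriality, {\cite[Section 2]{RS24}}]
Let $R$ be a Noetherian local domain. The objects of the category $\sD_R$ are the local domains $S$ essentially of finite type over $R$ for which $R\to S$ is injective and local. Its morphisms are the surjective $R$-algebra maps. A \emph{weakly functorial BCM assignment} on $\sD_R$ is a choice of a BCM $S$-algebra $B_S$ for each object $S$, such that each morphism $S\to S'$ fits into some commutative square of rings
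\[
    \xymatrix{
        S \ar@{->>}[r] \ar[d] & S' \ar[d] \\
        B_S \ar[r] & B_{S'}.
    }
\]
\end{definition}

The proof of the Main Theorem quotes only the following three textbook facts.
\begin{enumerate}[(F1)]
\item Elements $y_1,\dots,y_r$ of the maximal ideal of a Noetherian local ring $A$ are part of a system of parameters if $\dim A/(y_1,\dots,y_r)\leq\dim A-r$. (Append lifts of a system of parameters of the quotient.)
\item Flat ring maps satisfy going-down \cite[Theorem 9.5]{Mat86}.
\item If $g_0,\dots,g_n$ is a regular sequence in any ring $B$ and $I=(g_0,\dots,g_n)$, then $\bigoplus_k I^k/I^{k+1}$ is a polynomial ring over $B/I$ on the classes of the $g_i$ \cite[Theorem 16.2(i)]{Mat86}. Since a variable is a nonzerodivisor, $I^{k+1}:g_0=I^k$ for all $k\geq0$.
\end{enumerate}

It is convenient to allow some freedom in the choice of Rees algebra.

\begin{definition}[Rees extensions]
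Let $(R,\fm)$ be a Noetherian local domain with fraction field $K$, and let $J$ be an ideal. A \emph{Rees extension} for $J$ is a Noetherian graded subring $S\subseteq K[t]$ with $S_0=R$ that contains $R[Jt]$ and is integral over it. We always write $\fn=\fm\oplus S_{>0}$. Setting $t=0$ gives a surjection $S_\fn\to R$.
\end{definition}

\begin{example}\label{ex.Rees}
If $h\in\overline{J^c}$, then $R[Jt,ht,\dots,ht^c]$ is a Rees extension for $J$. Indeed, we have $h^m+a_1h^{m-1}+\dots+a_m=0$ with $a_i\in J^{ci}$. For $1\leq k\leq c$, multiplying by $t^{km}$ gives a monic equation for $ht^k$ with coefficients $a_it^{ki}\in R[Jt]$.
\end{example}

\section{The theorem for parameter ideals}

Throughout this section $(R,\fm)$ is a Noetherian local domain, $f_1,\dots,f_n$ is part of a system of parameters with $n\geq1$, and $S$ is a Rees extension for $J=(f_1,\dots,f_n)$. Set $f_0=f_{n+1}=0$ and
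\[
    g_i=f_i-f_{i+1}t\in\fn\qquad(0\leq i\leq n).
\]
Since $g_it^i=f_it^i-f_{i+1}t^{i+1}$, we have in $K[t]$ that
\begin{equation}\label{eq.Telescope}
    g_0+g_1t+\dots+g_nt^n=0.
\end{equation}

\begin{lemma}\label{lem.Parameters}
The elements $g_0,\dots,g_n$ are part of a system of parameters of $S_\fn$.
\end{lemma}
\begin{proof}
Let $Q$ be a prime of $S$ containing every $g_i$. The identity $f_i^2=f_ig_i+f_{i+1}\cdot(f_it)$ shows in turn that $f_n,\dots,f_1\in Q$, and then $f_it=f_{i-1}-g_{i-1}\in Q$ for $1\leq i\leq n$. By integrality, each homogeneous element of $S_{>0}$ has a power in $(Jt)S$. Thus $Q\supseteq J\oplus S_{>0}$, and so
\[
    \dim S_\fn/(g_0,\dots,g_n)\leq\dim R/J=\dim R-n.
\]
On the other hand $\dim S_\fn\geq\dim R+1$, because $R$ is a proper quotient of the domain $S_\fn$. Now apply (F1).
\end{proof}

\subsection{Shifted relations and higher powers}

The case $\lambda=1$ now follows from \eqref{eq.Intro}. The next lemma lets us treat every $\lambda$ at once. In it, the $g_i$ stand for an arbitrary regular sequence.

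\begin{lemma}\label{lem.Recurrence}
Let $n,\lambda\geq0$, let $g_0,\dots,g_n$ be a regular sequence in a ring $B$, and put $I=(g_0,\dots,g_n)$. Suppose that $u_0,\dots,u_{n+\lambda-1}\in B$ satisfy
\begin{equation}\label{eq.Recurrence}
    g_0u_j+g_1u_{j+1}+\dots+g_nu_{j+n}\in I^{\lambda+1}\qquad(0\leq j<\lambda).
\end{equation}
Then every $u_k$ lies in $I^\lambda$.
\end{lemma}
\begin{proof}
We induct on $n+\lambda$. The case $\lambda=0$ is trivial and the case $n=0$ is (F3), so let $n,\lambda\geq1$.

Modulo $g_0$, the conditions \eqref{eq.Recurrence} are the hypothesis of the case $(n-1,\lambda)$ for the regular sequence $g_1,\dots,g_n$ and the elements $u_1,\dots,u_{n+\lambda-1}$. Hence there are $v_k\in B$ with
\[
    u_k\equiv g_0v_k\pmod{I^\lambda}\qquad(1\leq k\leq n+\lambda-1).
\]
Substituting into \eqref{eq.Recurrence} for $j\geq1$ and cancelling $g_0$ by (F3), we get
\[
    g_0v_j+g_1v_{j+1}+\dots+g_nv_{j+n}\in I^{\lambda}\qquad(1\leq j<\lambda).
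\]
This is the hypothesis of the case $(n,\lambda-1)$ for $v_1,\dots,v_{n+\lambda-1}$. So $v_k\in I^{\lambda-1}$, and thus $u_k\in I^\lambda$, for all $k\geq1$. Finally, \eqref{eq.Recurrence} with $j=0$ now gives $g_0u_0\in I^{\lambda+1}$, so $u_0\in I^\lambda$ by (F3).
\end{proof}

\begin{theorem}\label{thm.Parameter}
With notation as at the start of the section, let $\lambda\geq1$ and let $h\in R$ be such that $ht,\dots,ht^{n+\lambda-1}\in S$. Then for every BCM $S_\fn$-algebra $B$,
\[
    h\in(g_0,\dots,g_n)^\lambda B.
\]
Consequently $h\in J^\lambda C$ for every $R$-algebra $C$ that receives a ring map $B\to C$ compatible with $S_\fn\to R$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.Parameters}, $g_0,\dots,g_n$ is a regular sequence in $B$. Put $u_k=ht^k\in S$ for $0\leq k\leq n+\lambda-1$. Multiplying \eqref{eq.Telescope} by $ht^j$ shows that $\sum_i g_iu_{j+i}=0$ in $S$ for $0\leq j<\lambda$. Lemma \ref{lem.Recurrence} then gives $h=u_0\in(g_0,\dots,g_n)^\lambda B$. The last assertion follows because $S_\fn\to R$ fixes $h$ and sends $g_i$ to $f_i$.
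\end{proof}

By Example \ref{ex.Rees}, this contains Theorem A.

\section{The theorem for arbitrary ideals}

It remains to lift $J$ to a parameter ideal. Unlike in \cite{HH95,RS24}, we do not make the coefficients of the integral equation generic. We pass to a suitable prime quotient instead, so there is no irreducibility to check.

\begin{theorem}\label{thm.General}
Let $(R,\fm)$ be a Noetherian local domain and let $S\mapsto B_S$ be a weakly functorial BCM assignment on $\sD_R$. Then for all $n,\lambda\geq1$ and every ideal $J=(f_1,\dots,f_n)$ of $R$,
\[
    \overline{J^{n+\lambda-1}}\subseteq J^\lambda B_R\cap R.
\]
\end{theorem}
\begin{proof}
We may assume that $J\subseteq\fm$. Put $c=n+\lambda-1$ and let $h\in\overline{J^c}$, say $h^m+a_1h^{m-1}+\dots+a_m=0$ with $a_i\in J^{ci}$. Take indeterminates $\underline{x}=x_1,\dots,x_n$ and choose $b_i\in(\underline{x})^{ci}R[\underline{x}]$ with $b_i(f_1,\dots,f_n)=a_i$. We obtain an $R$-algebra map
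\[
    \varphi\colon T=\frac{R[\underline{x},z]}{(z^m+b_1z^{m-1}+\dots+b_m)}\longrightarrow R,
    \qquad x_i\mapsto f_i,\quad z\mapsto h.
\]
The ring $T$ is free over $R[\underline{x}]$, and the prime $\ker\varphi$ lies over the height $n$ prime $(x_1-f_1,\dots,x_n-f_n)$. By (F2) there is a chain of primes $\fp_0\subsetneq\dots\subsetneq\fp_n=\ker\varphi$. Let $A$ be the localization of $T/\fp_0$ at $\varphi^{-1}(\fm)$. It is a Noetherian local domain mapping onto $R$, and the chain shows that $\dim A\geq\dim R+n$. Meanwhile $T/(\underline{x})=R[z]/(z^m)$, so $\dim A/(\underline{x})\leq\dim R$. By (F1), $\underline{x}$ is part of a system of parameters of $A$.

By construction $z$ is integral over $(\underline{x})^cA$, so $S=A[x_1t,\dots,x_nt,zt,\dots,zt^c]$ is a Rees extension for $(\underline{x})A$ by Example \ref{ex.Rees}. The composite $S_\fn\to A\to R$ is a retraction of $R\to S_\fn$, which is therefore injective and local. Hence this composite is a morphism of $\sD_R$, and it extends to a ring map $B_{S_\fn}\to B_R$. Now apply Theorem \ref{thm.Parameter} over $A$, with $B=B_{S_\fn}$ and $C=B_R$. Since $z\mapsto h$ and $x_i\mapsto f_i$, it says that $h\in J^\lambda B_R$.
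\end{proof}

\begin{remark}[The functoriality that is used]
For a given $h$, the proof uses one commutative square, the one over $S_\fn\to R$. It uses the Cohen-Macaulay property for one sequence, namely $g_0,\dots,g_n$ in $B_{S_\fn}$.

For parameter ideals, \cite[Theorem 3.6]{RS24} assumes only a square over the partially normalized Rees algebra $R\oplus\bigoplus_{k\geq1}\overline{J^kR^{\mathrm N}}\,t^k$, where $R^{\mathrm N}$ is the normalization of the excellent domain $R$. That ring is a Rees extension, and it contains $ht,\dots,ht^c$ for every $h\in\overline{J^c}$. So this refinement is also a case of Theorem \ref{thm.Parameter}.
\end{remark}

\section{An application and closing remarks}

For an excellent local domain $S$ of mixed characteristic $(0,p)$, the $p$-adic completion $\widehat{S^+}$ of its absolute integral closure is a BCM $S$-algebra, by \cite{Bha20} and \cite[Corollary 2.10]{BMP23}. This yields the following.

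\begin{corollary}[{\cite[Corollary 5.1]{RS24}}]\label{cor.Mixed}
Let $R$ be an excellent local domain of mixed characteristic $(0,p)$. For all $n,\lambda\geq1$ and every ideal $J$ with $n$ generators,
\[
    \overline{J^{n+\lambda-1}}\subseteq J^\lambda\widehat{R^+}\cap R.
\]
\end{corollary}
\begin{proof}
Every object of $\sD_R$ is excellent of mixed characteristic $(0,p)$. A surjection of domains extends to their absolute integral closures by lying over, and then to the $p$-adic completions. Thus Theorem \ref{thm.General} applies to $S\mapsto\widehat{S^+}$.
\end{proof}

\begin{remark}[Colon-capturing is enough when $\lambda=1$]
Let $I\mapsto I^{\cl}$ be a closure operation on the ideals of the rings in $\sD_R$ with two properties:
\begin{enumerate}[(a)]
\item $(y_1,\dots,y_r):y_{r+1}\subseteq(y_1,\dots,y_r)^{\cl}$ whenever $y_1,\dots,y_{r+1}$ is part of a system of parameters;
\item $\psi(I^{\cl})\subseteq\psi(I)^{\cl}$ for every morphism $\psi$ of $\sD_R$.
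\end{enumerate}
Then $\overline{J^n}\subseteq J^{\cl}$ for every $J=(f_1,\dots,f_n)\subseteq\fm$, whether or not $\cl$ comes from an algebra. Indeed, given $h\in\overline{J^n}$, form $S_\fn$ as in the proof of Theorem \ref{thm.General}, with $g_i=x_i-x_{i+1}t$. Multiplying \eqref{eq.Telescope} by $z$ gives $g_0z\in(g_1,\dots,g_n)S_\fn$. So $z\in(g_1,\dots,g_n)^{\cl}$ by Lemma \ref{lem.Parameters} and (a), and then $h\in J^{\cl}$ by (b). For principal ideals, compare \cite[Corollary 4.27]{JR23}.
\end{remark}

\begin{remark}[Comparison with the derived statements]
The main theorems of \cite{MMRS25} and \cite{Sch26} concern the complex $\mathbf{R}\Gamma(Y,\mathcal{O}_Y)$ itself. They have further consequences, such as the Brian\c{c}on-Skoda theorem for pseudo-rational rings in \cite{MMRS25}. The argument above bypasses those theorems and does not reprove them.
\end{remark}

\begin{thebibliography}{MMRS25}

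\bibitem[Bha20]{Bha20}
{\sc B.~Bhatt}: \emph{Cohen-Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP$^{+}$23]{BMP23}
{\sc B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek}: \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{138} (2023), 69--227.

\bibitem[BR64]{BR64}
{\sc D.~A. Buchsbaum and D.~S. Rim}: \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. \textbf{111} (1964), 197--224.

\bibitem[Hei01]{Hei01}
{\sc R.~C. Heitmann}: \emph{Extensions of plus closure}, J. Algebra \textbf{238} (2001), no.~2, 801--826.

\bibitem[Hoc06]{Hoc06}
{\sc M.~Hochster}: \emph{Math 711: Lecture of November 27, 2006}, University of Michigan, \url{https://dept.math.lsa.umich.edu/~hochster/711F06/L11.27.pdf}.

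\bibitem[HH90]{HH90}
{\sc M.~Hochster and C.~Huneke}: \emph{Tight closure, invariant theory, and the Brian\c{c}on-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), no.~1, 31--116.

\bibitem[HH95]{HH95}
{\sc M.~Hochster and C.~Huneke}: \emph{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. \textbf{113} (1995), no.~1, 45--117.

\bibitem[JR23]{JR23}
{\sc Z.~Jiang and R.~R.G.}: \emph{Rationality for arbitrary closure operations and the test ideal of full extended plus closure}, arXiv:2307.14958.

\bibitem[LS81]{LS81}
{\sc J.~Lipman and A.~Sathaye}: \emph{Jacobian ideals and a theorem of Brian\c{c}on-Skoda}, Michigan Math. J. \textbf{28} (1981), no.~2, 199--222.

\bibitem[LT81]{LT81}
{\sc J.~Lipman and B.~Teissier}: \emph{Pseudorational local rings and a theorem of Brian\c{c}on-Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), no.~1, 97--116.

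\bibitem[Ma18]{Ma18}
{\sc L.~Ma}: \emph{The vanishing conjecture for maps of Tor and derived splinters}, J. Eur. Math. Soc. \textbf{20} (2018), no.~2, 315--338.

\bibitem[MMRS25]{MMRS25}
{\sc L.~Ma, P.~M. McDonald, R.~R.G., and K.~Schwede}: \emph{The Brian\c{c}on-Skoda theorem for pseudo-rational and Du~Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem[Mat86]{Mat86}
{\sc H.~Matsumura}: \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, Cambridge, 1986.

\bibitem[RS24]{RS24}
{\sc S.~Rodr\'iguez-Villalobos and K.~Schwede}: \emph{The Brian\c{c}on-Skoda Theorem via weak functoriality of big Cohen-Macaulay algebras}, arXiv:2406.02433, to appear in Michigan Math. J.

\bibitem[Sch26]{Sch26}
{\sc K.~Schwede}: \emph{Factoring maps to big Cohen-Macaulay algebras through blowups}, arXiv:2607.08965.

\bibitem[Shi87]{Shi87}
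{\sc Y.~Shimoda}: \emph{On certain d-sequence on Rees algebra}, J. Math. Kyoto Univ. \textbf{27} (1987), no.~1, 183--194.

\bibitem[SB74]{SB74}
{\sc H.~Skoda and J.~Brian\c{c}on}: \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbf{C}^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\end{thebibliography}

\end{document}
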